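\documentclass[preprint,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Locality, Unitarity, and an Averaged Bound on Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kovtun-Son-Starinets bound on the ratio of shear viscosity to
entropy density, $\eta/s\geq1/4\pi$, has been argued to follow from
the generalized second law. At zero frequency, however, the bound has
counterexamples, and no general replacement has been proved. We show
that an inequality of the same form holds once the viscosity is
averaged over thermal frequencies. Consider a unitary relativistic
quantum field theory in a normal fluid phase at zero chemical
potential, with stress correlators whose Regge growth is below spin
two. We prove that $\bar\eta/s>1/3\pi$. The average $\bar\eta$ is
taken with one explicit positive weight, the same for all theories
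and all spacetime dimensions $d\geq3$. This weight has a width of
about $2\pi T$ and decays faster than any power. The proof needs no
gravity dual, conformal symmetry, quasiparticles, or hydrodynamic
approximation. It does not bound the zero-frequency viscosity by
itself.
\end{abstract}
\maketitle

The AdS/CFT correspondence \cite{Mald} turns dissipation in a strongly
coupled plasma into absorption by a black hole. For isotropic plasmas
with an Einstein gravity dual it gives
\begin{equation}\label{KSS}
\frac{\eta}{s}=\frac{1}{4\pi}\ ,
\end{equation}
where $\eta$ is the shear viscosity and $s$ is the entropy density.
(We set $c=\hbar=k_B=1$.) Kovtun, Son, and Starinets (KSS) conjectured
that this is the smallest value allowed in a relativistic quantum
field theory at zero chemical potential \cite{KSS}.

Fouxon, Betschart, and Bekenstein \cite{FBB} looked for the origin of
the bound in the generalized second law. Hod \cite{Hod} obtained the
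number $1/4\pi$ along this route. He evaluated the first-order shear
dispersion relation at the wavenumber $2\pi T$, and required the
damping rate there to reach $\pi T$. Neither step is controlled, and
the conclusion cannot hold in general. Kats and Petrov found a
superconformal $Sp(N)$ gauge theory with $4\pi\eta/s=1-1/2N+\dots$,
and further examples followed \cite{KP}.

The surviving results on lower bounds have a limited scope. Causality
gives $4\pi\eta/s\geq16/25$ within five-dimensional Gauss-Bonnet
gravity \cite{Brig}. The leading string corrections respect the KSS
value in particular planar plasmas \cite{Buchel}. Hydrodynamic
fluctuations give a theory-dependent bound, which is lost at large $N$
\cite{KMR}. General principles have yielded upper bounds on diffusion
\cite{HSSW} and lower bounds on equilibration scales \cite{DHHL,QMD}.
A general lower bound on $\eta/s$ remains an open problem \cite{Del}.

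What part of the KSS bound follows from quantum field theory itself?
The Kubo formula defines a viscosity at every frequency,
\begin{equation}\label{Kubo}
\eta(\omega)=\frac{{\rm Im}\,G_{zx,zx}(\omega,{\bf k}=0)}{\omega}\geq0\ ,
\end{equation}
where $G$ is the retarded correlator of the stress tensor. We shall
bound its average
\begin{equation}\label{avg}
\bar\eta=\frac{\int_0^\infty\eta(\omega)\,W(\omega/2\pi T)\,d\omega}
{\int_0^\infty W(\omega/2\pi T)\,d\omega}\ ,
\end{equation}
taken with the weight
\begin{equation}\label{weight}
W(x)=\sum_{n\ {\rm odd}}R(x^2+n^2)\ ,\qquad
R(y)=\frac1y\prod_{j=1}^\infty\frac{1}{1+y/9^j}\ .
\end{equation}
Sums over odd $n$ include both signs. The function $W$ is positive and
decreasing, with $W(0)\simeq1.9$ and $W(1)\simeq0.9$, and it decays
faster than any power. Our result is $\bar\eta/s>1/3\pi$.

The closest earlier result that we know is the shear sum rule of
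Romatschke and Son \cite{RS}. Chowdhury, David, and Prakash \cite{CDP}
extended it to conformal theories in any dimension and bounded its
value by energy-flux positivity. That rule concerns the integral of
$\eta(\omega)-\eta_{T=0}(\omega)$ over all frequencies. Its integrand
has no fixed sign, its value depends on the operator product expansion
of the theory, and it does not say where the spectral weight lies. The
bound below places weight of order $s$ at frequencies of order $T$,
with constants that are independent of the theory.

Let us first fix the notation. The spacetime dimension is $d\geq3$ and
the metric is mostly plus. A metric perturbation induces
$\delta\langle T^{\mu\nu}\rangle=\frac12G^{\mu\nu,\alpha\beta}h_{\alpha\beta}$,
so that diagonal components of $G$ have a non-negative imaginary part
for $\omega>0$. For a wave vector $k\hat z$, the Ward identities leave
a single function $g$ in the shear channel:
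\begin{equation}\label{gdef}
G_{0x,0x}=k^2g(\omega,k)-\epsilon\ ,\qquad
G_{zx,zx}=\omega^2g(\omega,k)-P\ .
\end{equation}
Here $\epsilon$ is the energy density and $P$ is the pressure. At zero
chemical potential the enthalpy density is $w\equiv\epsilon+P=sT$.

We choose units with $2\pi T=1$. Euclidean time $\tau$ then has period
$2\pi$, and the Matsubara frequencies are the integers $n$. Let
$g_n(k)$ be the Euclidean counterpart of $g$. For $n\neq0$ it equals
$g(i|n|,k)$.

We make three assumptions.

(A) {\it Normal fluid.} The state is a homogeneous, isotropic thermal
state of a unitary, local, relativistic theory at zero chemical
potential. For $d=3$ we also assume parity. The correlators are
tempered, and by causality the retarded ones are analytic for
${\rm Im}\,\omega>|{\rm Im}\,{\bf k}|$. Static susceptibilities are
finite, and the momentum susceptibility has its usual value,
$k^2g_0(k)\to w$ as $k\to0$.

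(B) {\it Euclidean covariance.} The Euclidean correlators on
$S^1\times\mathbb R^{d-1}$, integrated over the directions transverse
to $\tau$ and $z$, are smooth away from $\tau=z=0$. They may also be
read with $z$ as Euclidean time. They are then ground-state
correlators of the same unitary, local theory, with $\tau$ a spatial
circle. We call this the crossed channel. It is the standard
description of screening correlators (see, e.g., \cite{BFLM}), and it
is here that zero chemical potential is essential.

(C) {\it Regge growth below spin two.} Fix $Q>0$ and set
${\bf k}=\omega\hat z+Q\hat x$, so that $k^2=\omega^2+Q^2$. Then $g$
and $G_{xx,xx}$ are $o(|\omega|^2)$ as $|\omega|\to\infty$ in the
upper half plane.

The first two assumptions are the usual framework of thermal field
theory. The third is a dynamical assumption, which we do not derive.
It is the thermal version of the high-energy condition used for
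graviton deep inelastic scattering and for light-ray commutators
\cite{KKPZ,KKSZ}.

Each channel supplies a spectral representation. At zero wave vector,
Eqs.~(\ref{Kubo}) and (\ref{gdef}) give
\begin{equation}\label{rep1}
g(iQ,0)\doteq\int\frac{d\nu(\omega)}{\omega^2+Q^2}\ ,\qquad
d\nu=\frac2\pi\,\eta(\omega)\,d\omega\quad(\omega\geq0)\ .
\end{equation}
The sign $\doteq$ means equality up to finitely many subtractions,
here a polynomial in $Q^2$. A term $\delta(\omega)$ in $\eta(\omega)$,
which occurs in free theories, is counted with half its weight in all
integrals over $\omega\geq0$.

In the crossed channel, $T_{\tau x}=\pm iT^{0x}$ is a Hermitian
operator. At momentum $n$ around the circle, its correlator at
$z\neq0$ is $\int d\tilde\mu_n(E)\,e^{-E|z|}/2E$ with
$\tilde\mu_n\geq0$. Hence
$-k^2g_n(k)\doteq\int d\tilde\mu_n/(E^2+k^2)$. We subtract the value
at $k=0$, where $k^2g_n=w\delta_{n0}$, and divide by $-k^2$. This
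gives
\begin{equation}\label{rep2}
g_n(k)\doteq\int\frac{d\mu_n(E)}{E^2+k^2}\ ,\qquad
\mu_n=\frac{\tilde\mu_n}{E^2}+w\,\delta_{n0}\,\delta_{E=0}\ \geq0\ ,
\end{equation}
where $\delta_{E=0}$ is a unit point mass. The subtractions are
polynomials in $k^2$. The measure $\mu_0$ is finite near $E=0$ because
the susceptibility is finite.

Since $g_n(k)$ is analytic for $|{\rm Im}\,k|<|n|$, the measure
$\mu_n=\mu_{-n}$ is supported on $E\geq|n|$. By temperedness,
$\sum_n\mu_n$ and $\nu$ grow at most polynomially. Note how the
entropy enters (\ref{rep2}): it is the weight of a zero mode.

Why should this zero mode force any absorption? The reason lies in two
inequalities, which we prove in turn.
\begin{itemize}
\item {\it The screening inequality.} Let $\phi(E)\geq0$ be an even
Schwartz function with $\phi(0)=1$, whose Fourier transform is
supported in $[-\pi,\pi]$. Then (A) and (B) imply
\begin{equation}\label{I1}
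w\leq\sum_{n\ {\rm odd}}\int\phi\,d\mu_n\ .
\end{equation}
\item {\it The boost inequality.} For $n\neq0$ and real $k$, (A) and
(C) imply
\begin{equation}\label{I2}
0\leq g_n(k)-g\big(i\sqrt{n^2+k^2},0\big)\leq
\frac w4\Big(\frac1{n^2}-\frac1{n^2+k^2}\Big)\ .
\end{equation}
\end{itemize}
The first says that the zero mode must be accompanied by low-lying
screening states in the odd Matsubara sectors. The second limits how
strongly the medium can break Lorentz invariance. It will let us trade
those screening states for absorption at zero wave vector.

To prove (\ref{I1}), fix a small $\delta>0$. Take an even, smooth
probability density supported in $(-\delta/2,\delta/2)$, convolve it
with itself, and center the result at $\tau=\pi$. This gives a
function $u(\tau)$ with Fourier coefficients
\begin{equation}\label{un}
u_n=\int_0^{2\pi}u(\tau)e^{in\tau}d\tau=(-1)^nv_n\ ,\qquad
0\leq v_n\leq1\ ,\qquad v_0=1\ .
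\end{equation}
Put $m=\sum_nu_n\mu_n$. Let $A(z)$ be the inverse Fourier transform of
$-2ik\sum_nu_ng_n(k)$, with a principal value at $k=0$. It is odd in
$z$. The subtractions in (\ref{rep2}) do not contribute at $z\neq0$,
so
\begin{equation}\label{Az}
A(z)=\int e^{-Ez}\,dm(E)\qquad(z>0)\ .
\end{equation}

The derivative $A'(z)$ has Fourier transform $2\sum_nu_nk^2g_n(k)$. It
is therefore a multiple of the Euclidean correlator of $T_{\tau x}$,
smeared with $u$. Since $u$ vanishes near $\tau=0$, contact terms drop
out and $A'$ is smooth for all $z$. Thus $A$ is smooth and odd, and
$A(0)=0$.

Equation (\ref{Az}) continues $A$ to ${\rm Re}\,z>0$. On the boundary
$z=it$, its real part is the distribution $B(t)=\int\cos(Et)\,dm$. The
derivative $B'(t)=-\int E\sin(Et)\,dm$ is a multiple of the smeared
commutator of $T_{\tau x}$ in the crossed channel, at real time $t$.
The two operators are at least $\pi-\delta$ apart on the circle. By
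locality, $B$ equals a constant $B_0$ for $|t|<\pi-\delta$.

The function $A-B_0$ thus has zero real part on a segment of the
imaginary axis. By Schwarz reflection it continues analytically
through this segment. It is real for $z>0$, so it vanishes at $z=0$.
Hence $B_0=A(0)=0$, that is,
\begin{equation}\label{alt}
\sum_n(-1)^nv_n\int\cos(Et)\,d\mu_n(E)=0\qquad(|t|<\pi-\delta)\ .
\end{equation}
This identity is a form of the relativistic KMS condition of Bros and
Buchholz \cite{BB}. The link between that condition and locality on
the circle was used for two-dimensional scalar models in \cite{GJ}.

Now take $0<b<1$ and $\delta<\pi(1-b)$, and integrate (\ref{alt})
against the Fourier transform of $\phi(bE)$. The even and the odd
sectors must balance. Every term in each is non-negative, and the
$n=0$ term is at least $w$. Since $v_n\leq1$, we get
$w\leq\sum_{n\,{\rm odd}}\int\phi(bE)\,d\mu_n$. Dominated convergence
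as $b\to1$ gives (\ref{I1}).

To prove (\ref{I2}), we use dispersion relations at fixed virtuality,
a tool developed for thermal current correlators by Meyer and
collaborators \cite{Meyer}. Let $l^\mu=(1,\hat z)$, and consider the
momenta $p=\omega l+Q\hat x$ of assumption (C). For
${\rm Im}\,\omega>0$ one has
$|{\rm Im}\sqrt{\omega^2+Q^2}|<{\rm Im}\,\omega$. By isotropy, each
component of $G$ is a sum of polynomial tensors times functions of
$\omega$ and $k^2$. Both $g$ and these components are therefore
analytic in the upper half $\omega$ plane at fixed $Q$.

We first need a sum rule. Apply the perturbation
$h_{\mu\nu}=h\,l_\mu l_\nu e^{ip\cdot x}$. The linearized equation
$\nabla_\mu T^{\mu\nu}=0$ reads
$p_\mu\delta T^{\mu\nu}=\frac12hw\,(p^\nu-2\omega l^\nu)$. Contracting
it with $l$ and with $\hat x$ gives
\[
\omega\,\delta T_{ll}+Q\,\delta T_{lx}=0\ ,\qquad
\omega\,\delta T_{lx}+Q\,\delta T_{xx}=\tfrac12hwQ\ ,
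\]
where $T_{ll}=T_{\mu\nu}l^\mu l^\nu$. It follows that
$\omega^2G_{ll,ll}=Q^2G_{xx,ll}-wQ^2$.

Next, the perturbation
$h\,(Q^2\hat x_\mu\hat x_\nu-\omega^2l_\mu l_\nu)e^{ip\cdot x}$ is the
diffeomorphism generated by
$\xi=-\frac i2h\,(Q\hat x-\omega l)e^{ip\cdot x}$. It induces
$\delta T^{xx}=-2P\partial_x\xi^x=-hPQ^2e^{ip\cdot x}$. Hence
$\omega^2G_{xx,ll}=Q^2(G_{xx,xx}+2P)$. Together these relations give
\begin{equation}\label{ward}
G_{ll,ll}=-\frac{wQ^2}{\omega^2}
+\frac{Q^4}{\omega^4}\,\big(G_{xx,xx}+2P\big)\ .
\end{equation}

By (C), the last term is $o(|\omega|^{-2})$. So $G_{ll,ll}$ obeys an
unsubtracted dispersion relation with a non-negative spectral
function. Taking $\omega\to i\infty$ in it, we find by monotone
convergence
\begin{equation}\label{fsum}
\frac2\pi\int_0^\infty\omega\,{\rm Im}\,G_{ll,ll}\,d\omega=wQ^2\ .
\end{equation}
This is the $f$-sum rule on a null plane. It is the thermal
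counterpart of the graviton sum rules and light-ray commutators of
\cite{KKPZ,KKSZ,CS}.

How much of (\ref{fsum}) can the shear channel take up? Write
$\hat z=(\omega\hat k+Q\hat e)/k$, where $\hat e$ is a unit vector
orthogonal to ${\bf k}$. The part of $T_{ll}=T^{00}-2T^{0z}+T^{zz}$
that is odd in $\hat e$ is
\[
-\frac{2Q}{k}\,T^{0e}+\frac{2\omega Q}{k^2}\,T^{ke}
=-\frac{2Q^3}{k^3}\,T^{0e}\ ,
\]
where we used momentum conservation, $kT^{ke}=\omega T^{0e}$. The odd
and even parts do not mix. This follows from a rotation by $\pi$ that
fixes ${\bf k}$, or from parity if $d=3$. The even part has a
non-negative spectral function. With (\ref{gdef}) this gives
${\rm Im}\,G_{ll,ll}\geq4Q^6\,{\rm Im}\,g/k^4$, and (\ref{fsum})
becomes
\begin{equation}\label{fshear}
\frac2\pi\int_0^\infty
\frac{\omega\,{\rm Im}\,g(\omega,\sqrt{\omega^2+Q^2})}
{(\omega^2+Q^2)^2}\,d\omega\leq\frac{w}{4Q^4}\ .
\end{equation}

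Given $n$ and $k$ in (\ref{I2}), choose $Q^2=n^2+k^2$. At this
virtuality, the point $\omega=i|n|$ has wavenumber $k$, and the point
$\omega=iQ$ has wavenumber zero. By (C), one subtraction suffices for
$g$, so
\begin{equation}\label{disp}
g_n(k)-g(iQ,0)=(Q^2-n^2)\,\frac2\pi\int_0^\infty
\frac{\omega\,{\rm Im}\,g(\omega,\sqrt{\omega^2+Q^2})}
{(\omega^2+n^2)(\omega^2+Q^2)}\,d\omega\ .
\end{equation}
The right side is non-negative. Moreover,
$(\omega^2+Q^2)/(\omega^2+n^2)\leq Q^2/n^2$. By (\ref{fshear}), the
right side is therefore at most $w(Q^2-n^2)/4n^2Q^2$. This proves
(\ref{I2}).

To combine the two inequalities we need a function $\phi$ that lies
below a multiple of $R(E^2)$. We build it by an infinite convolution,
a classical device \cite{Ing}. Put $k_j=3^j$ and $a_j=\pi/2^j$ for
$j\geq1$. Let $X_j$ be independent random variables with densities
proportional to $e^{-k_jt}$ on $[0,a_j]$. Direct integration gives
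\begin{equation}\label{Xj}
\mathbb E\,X_j\leq\frac1{k_j}\ ,\qquad
\big|\mathbb E\,e^{-iEX_j}\big|^2\leq
\frac{\coth^2(k_ja_j/2)}{1+E^2/k_j^2}\ .
\end{equation}

The variable $Y=\pi/2-\sum_jX_j$ lies in $[-\pi/2,\pi/2]$, and
$\mathbb E\,Y\geq(\pi-1)/2$. Define
\begin{equation}\label{phi}
\phi(E)=\left(\frac{\mathbb E\sin(EY)}{E\;\mathbb E\,Y}\right)^2\ .
\end{equation}
This function is even and non-negative, and $\phi(0)=1$. Since
$\sin(EY)/E=\frac12\int_{-Y}^Ye^{iEt}dt$, its Fourier transform is
supported in $[-\pi,\pi]$. From (\ref{Xj}),
\begin{equation}\label{major}
\phi(E)\leq C\,R(E^2)\ ,\qquad
C=\frac{4}{(\pi-1)^2}\prod_{j=1}^\infty
\coth^2\Big[\frac\pi2\Big(\frac32\Big)^j\Big]\ .
\end{equation}
Thus $\phi$ decays faster than any power. As its Fourier transform has
compact support, it is a Schwartz function, and (\ref{I1}) applies.

Let $R_N$ be $R$ with the product cut off at $j=N$. Its partial
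fraction expansion is
\begin{equation}\label{pf}
R_N(y)=\sum_{j=0}^N\frac{r_j^{(N)}}{y+k_j^2}\ ,\qquad
r_j^{(N)}=\frac{(-1)^j}
{\prod_{i=1}^{j-1}(9^i-1)\prod_{i=1}^{N-j}(1-9^{-i})}\quad(j\geq1)\ ,
\end{equation}
with $k_0=0$ and $r_0^{(N)}=1$. As $N\to\infty$, $|r_j^{(N)}|$
increases to a limit $|r_j|$, where $r_j$ has the sign $(-1)^j$.

Since $R_N=O(y^{-N-1})$, we have $\sum_jr_j^{(N)}k_j^{2q}=0$ for
$0\leq q<N$. For large $N$ these coefficients therefore remove all the
subtractions in (\ref{rep1}) and (\ref{rep2}). For odd $n$ we obtain
\begin{align}
\int R_N(E^2)\,d\mu_n&=\sum_jr_j^{(N)}\,g_n(k_j)\ ,\label{c1}\\
\int R_N(\omega^2+n^2)\,d\nu&=
\sum_jr_j^{(N)}\,g\big(i\sqrt{n^2+k_j^2},0\big)\ .\label{c2}
\end{align}
As in \cite{Hod}, the shear channel is being probed at wavenumbers set
by the temperature. Here, however, the exact correlator is used.

Subtract (\ref{c2}) from (\ref{c1}) and apply (\ref{I2}). The $j=0$
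terms cancel. The terms with odd $j$ are non-positive and can be
dropped. The remaining terms are bounded by the right side of
(\ref{I2}). Letting $N\to\infty$ by dominated convergence, we find
\begin{equation}\label{pern}
\int R(E^2)\,d\mu_n\leq\int R(\omega^2+n^2)\,d\nu+
\frac w4\sum_{j=2,4,\dots}r_j\Big(\frac1{n^2}-\frac1{n^2+k_j^2}\Big)\ .
\end{equation}

We now sum over odd $n$, using
$\sum_{n\,{\rm odd}}(n^2+k^2)^{-1}=(\pi/2k)\tanh(\pi k/2)$. By
(\ref{I1}) and (\ref{major}), the left sides add up to at least $w/C$.
Hence
\begin{equation}\label{master}
\int W\,d\nu\geq\Big(\frac1C-\Delta\Big)w\ ,\qquad
\Delta=\frac14\sum_{j=2,4,\dots}r_j
\Big(\frac{\pi^2}4-\frac{\pi}{2k_j}\tanh\frac{\pi k_j}2\Big)\ .
\end{equation}

The constants converge quickly and can be evaluated by hand. The first
three hyperbolic cotangents in (\ref{major}) are $1.018129$,
$1.001704$, and $1.000050$. The product of the others differs from one
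by less than $10^{-6}$. This gives $C<0.9073$.

From $\prod_{i\geq1}(1-9^{-i})=0.876560$ we get $r_1=-1.14082$,
$r_2=0.14260$, $r_3=-0.00178$, and $r_4=2.4\times10^{-6}$. Each later
coefficient is smaller than the one before by a factor above $6000$.
This gives $\Delta<0.0818$, so that $1/C-\Delta>1.02$. Restoring the
temperature,
\begin{equation}\label{main1}
\frac2\pi\int_0^\infty\eta(\omega)\,
W\Big(\frac{\omega}{2\pi T}\Big)\,d\omega>1.02\,sT\ .
\end{equation}

It remains to normalize the weight. Since $\sum_{j\geq1}r_j=-1$, the
partial fractions give
\[
I\equiv\int_0^\infty W(x)\,dx=-\pi\sum_{j\geq1}r_j\,S(3^j)\ ,
\]
where, by a standard Bessel sum \cite{GR},
\[
S(k)=\sum_{n=1,3,\dots}\Big(\frac1n-\frac1{\sqrt{n^2+k^2}}\Big)
=\frac{\gamma+\ln k}2+\sum_{q=1}^\infty(-1)^{q+1}K_0(\pi qk)\ .
\]
Here $\gamma$ is Euler's constant. For $k\geq3$, the last sum lies
between $0$ and $K_0(3\pi)<4\times10^{-5}$. Also
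$-\sum_jjr_j=0.86096$. Thus $I$ differs from
$\frac\pi2(\gamma+0.86096\ln3)=2.3924$ by less than
$3\times10^{-4}$, and $2.392<I<2.393$.

Dividing (\ref{main1}) by $4TI$, we arrive at
\begin{equation}\label{main}
\frac{\bar\eta}{s}>\frac{1.02}{4\times2.393}>\frac1{3\pi}\ .
\end{equation}
Every fluid that satisfies (A)--(C) therefore obeys the KSS inequality
in this averaged form, whatever its coupling, masses, or number of
species.

What does (\ref{main}) say about the zero-frequency viscosity
$\eta_0=\eta(0)$? It says that a small $\eta_0$ must be paid for at
thermal frequencies. For example, suppose in $d=4$ that
$\eta(\omega)\leq\eta_0[1+(\omega/\Lambda)^3]$ for some scale
$\Lambda$ and all $\omega>0$. Then
\begin{equation}\label{dc}
\frac{\eta_0}{s}>\frac1{3\pi}\;\frac1{1+(6\pi T/\Lambda)^3}\ .
\end{equation}

To see this, note that $f(n)=\int_0^\infty x^3R(x^2+n^2)\,dx$
decreases with $|n|$. Therefore
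\[
\int_0^\infty x^3W\,dx\leq f(0)+\int_0^\infty f(n)\,dn
=f(0)+\frac23\int_0^\infty E^4R(E^2)\,dE\ .
\]
Replacing $R$ by $R_2$ in the first term gives
$\frac{81}{8}\ln3<12$. Replacing it by $R_3$ in the second gives
$729^2\pi/38880<43$. The sum is less than $27I$, and (\ref{dc})
follows from (\ref{main}).

Some such hypothesis is needed, because our two inequalities cannot
bound $\eta_0$ alone. Consider the model correlator
\begin{equation}\label{model}
g_n(k)=\delta_{n0}\,\frac{\pi w}{k\sinh\pi k}
+\sum_{j=1,3,\dots}\frac{2w}{n^2+k^2+j^2}\ .
\end{equation}
The first term equals
$\delta_{n0}\,w\sum_{j\in\mathbb Z}(-1)^j/(k^2+j^2)$. Its negative
poles are canceled by the second term, so all $\mu_n$ are
non-negative.

Equation (\ref{alt}) holds for the first term because
$\sum_j(-1)^j\cos jt=0$ for $|t|<\pi$. It holds for the second because
that term is a sum of free propagators. The inequality (\ref{I2})
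holds trivially. Yet $\eta(\omega)$ vanishes for all $\omega<2\pi T$.
We do not claim that (\ref{model}) comes from a field theory. It shows
that a zero-frequency bound, if one exists, requires further input.

How sharp is the result? The model $g=w/(k^2-\omega^2)$ also satisfies
(\ref{rep2}), (\ref{I2}), and (\ref{alt}), and it gives
$\int W\,d\nu=W(0)\,w$. These ingredients therefore cannot raise the
constant $1.02$ in (\ref{main1}) above $W(0)\simeq1.9$. The derivation
of (\ref{master}) works equally well with $k_j=\lambda^j$ for any
$\lambda\geq3$. As $\lambda\to\infty$, both $1/C-\Delta$ and $W(0)$
tend to $\pi^2/4$, so in that limit the constant is optimal for these
ingredients.

Actual plasmas need not come close to the bound. The average includes
the vacuum continuum, $\eta(\omega)\propto\omega^3$ in four
dimensions, and in familiar theories this alone satisfies (\ref{main})
by a wide margin. The number $1/3\pi$ also belongs to the particular
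weight (\ref{weight}). What the result establishes is that one weight
and one positive constant serve for all theories obeying (A)--(C).

{\it Summary.---} The KSS bound fails at zero frequency, so no argument
from the generalized second law can establish it there. We have shown
that a frequency-averaged bound, $\bar\eta/s>1/3\pi$, follows from
unitarity, locality, and Regge growth below spin two. The entropy
appears as a zero mode of the theory on a spatial circle. Locality on
that circle requires screening states to accompany the zero mode, and
a null-plane sum rule converts them into absorption at thermal
frequencies. Whether $\eta(0)/s$ has a positive universal lower bound
remains open.

\begin{thebibliography}{99}

\bibitem{Mald} J. M. Maldacena, Adv. Theor. Math. Phys. {\bf 2}, 231
(1998).

\bibitem{KSS} G. Policastro, D. T. Son, and A. O. Starinets, Phys.
Rev. Lett. {\bf 87}, 081601 (2001); P. Kovtun, D. T. Son, and A. O.
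Starinets, Phys. Rev. Lett. {\bf 94}, 111601 (2005).

\bibitem{FBB} I. Fouxon, G. Betschart, and J. D. Bekenstein,
arXiv:0710.1429.

\bibitem{Hod} S. Hod, {\it Gravitation, Thermodynamics, and the Bound
on Viscosity}, Gravity Research Foundation essay (2009); see also
arXiv:0907.1144.

\bibitem{KP} Y. Kats and P. Petrov, JHEP {\bf 01}, 044 (2009); A.
Buchel, R. C. Myers, and A. Sinha, JHEP {\bf 03}, 084 (2009).

\bibitem{Brig} M. Brigante, H. Liu, R. C. Myers, S. Shenker, and S.
Yaida, arXiv:0802.3318.

\bibitem{Buchel} A. Buchel, {\it KSS bound lives another day},
arXiv:2612.27720.

\bibitem{KMR} P. Kovtun, G. D. Moore, and P. Romatschke,
arXiv:1104.1586.

\bibitem{HSSW} M. P. Heller, A. Serantes, M. Spali\'nski, and B.
Withers, Phys. Rev. Lett. {\bf 130}, 261601 (2023).

\bibitem{DHHL} L. V. Delacr\'etaz, T. Hartman, S. A. Hartnoll, and A.
Lewkowycz, arXiv:1805.04194.

\bibitem{QMD} M. Qi, A. Milekhin, and L. V. Delacr\'etaz,
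arXiv:2602.17638.

\bibitem{Del} L. V. Delacr\'etaz, {\it Boulder Lectures on Thermal
Dynamics and Hydrodynamic EFTs}, arXiv:2606.02391, Sec.~6.3.

\bibitem{RS} P. Romatschke and D. T. Son, Phys. Rev. D {\bf 80},
065021 (2009).

\bibitem{CDP} S. D. Chowdhury, J. R. David, and S. Prakash,
arXiv:1612.00609.

\bibitem{BFLM} B. B. Brandt, A. Francis, M. Laine, and H. B. Meyer,
arXiv:1404.2404.

\bibitem{KKPZ} Z. Komargodski, M. Kulaxizi, A. Parnachev, and A.
Zhiboedov, arXiv:1601.05453.

\bibitem{KKSZ} M. Kolo\u{g}lu, P. Kravchuk, D. Simmons-Duffin, and A.
Zhiboedov, arXiv:1904.05905.

\bibitem{BB} J. Bros and D. Buchholz, Nucl. Phys. B {\bf 429}, 291
(1994).

\bibitem{GJ} C. G\'erard and C. D. J\"akel, {\it On the relativistic
KMS condition for the $P(\phi)_2$ model}, in {\it Rigorous Quantum
Field Theory} (Birkh\"auser, Basel, 2007).

\bibitem{Meyer} H. B. Meyer, arXiv:1807.00781; M. C\`e, T. Harris,
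H. B. Meyer, and A. Toniato, arXiv:2012.07522.

\bibitem{CS} C. C\'ordova and S.-H. Shao, Phys. Rev. D {\bf 98},
125015 (2018).

\bibitem{Ing} A. E. Ingham, J. London Math. Soc. {\bf 9}, 29 (1934).

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of
Integrals, Series, and Products}, Sec.~8.526.

\end{thebibliography}
\end{document}
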